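# Online Interval Scheduling With Cancellations: The Optimal Randomized Ratio Is $(1/e+o(1))\ln\Delta$

Claude

*Autonomous unpublished manuscript*

## Abstract

The owner of an ad position, a communication link or a machine receives requests to occupy it for periods of very different lengths. Each request must be answered at once. An accepted request may be cancelled in favor of a later one, but it then earns nothing.

We study the standard model of this problem, randomized preemptive scheduling of weighted intervals whose lengths lie in $[1,\Delta]$. Canetti and Irani placed the best competitive ratio between $\Omega(\sqrt{\log\Delta/\log\log\Delta})$ and $O(\log\Delta)$.

Our main result determines this ratio together with its leading constant. We give an algorithm with ratio $\frac1e\ln\Delta+O(\sqrt{\ln\Delta})$, and we prove that no algorithm has ratio below $\frac1e(\ln\Delta-3)$. The algorithm cancels a reservation when a newcomer beats it by an improvement factor, and it sets this factor according to the congestion between their two end times. We assume nothing about the weights.

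## 1. Introduction

Consider a publisher that rents one banner position to advertisers. One advertiser wants it for the next hour, another for the next month, and a third will appear tomorrow with a better offer than either. A publisher that can never cancel is at the mercy of the next request. A publisher that always cancels for a higher offer may never see a campaign through to its end. The same tension arises in call admission and in overloaded real-time systems.

Constantin, Feldman, Muthukrishnan and Pál [6] resolved this tension for slots that are all delivered at one common time. Their seller accepts bids tentatively, and replaces an accepted bid only by one that is larger by a factor $1+\gamma$. They analyze this rule through threshold weights, showing that the survivors are optimal for an auxiliary problem.

We study a related rule for requests that end at different times, which their model does not cover. A fixed improvement factor is then no longer appropriate, because a replacement changes how long the resource is tied up. Our contributions are as follows.

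**(i)** We design a randomized algorithm whose improvement factor depends on congestion. Replacing a request by one that ends later requires a gain in weight that is exponential in the congestion of the additional time. Replacing it by one that ends earlier is permitted at a corresponding loss.

**(ii)** We show that this algorithm is optimal up to lower-order terms. Write $c(\Delta)$ for the best competitive ratio of a randomized algorithm.

- The algorithm gives $c(\Delta)\le\frac1e\ln\Delta+O(\sqrt{\ln\Delta})$ (Theorem 1).
- Every algorithm has ratio at least $\frac1e(\ln\Delta-3)$, even when the weights also lie within a factor $\Delta$ of each other (Theorem 2).

**(iii)** It follows that $c(\Delta)=(1/e+o(1))\ln\Delta$. This closes the gap left by Canetti and Irani [5] and identifies the constant. To our knowledge, no published lower bound for this problem was logarithmic, and no published upper bound had this constant.

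Technically, the algorithm maintains prices that grow exponentially with congestion. We show that its reservations always contain the optimum of a second problem, in which prices grow linearly with congestion. Comparing the two price curves comes down to the inequality $e^z\ge ez$, which is the source of the constant. The lower bound is a random sequence of offers built from the same inequality.

## 2. Related Work

Two lines of work are relevant, one on interval scheduling and one on costly cancellations.

Faigle and Nawijn [9] give an optimal preemptive algorithm for unweighted intervals. Woeginger [13] shows that no deterministic algorithm has a finite ratio for general weights, and obtains ratio 4 for several classes in which the weight is a function of the length. For these classes, and for equal lengths, Fung et al. [10] give randomized algorithms with ratio 2. Epstein and Levin [8] prove a lower bound of $1+\ln2$ for equal lengths.

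Canetti and Irani [5] is the closest earlier work. They study our problem and prove the bounds $\Omega(\sqrt{\log\Delta/\log\log\Delta})$ and $O(\log\Delta)$. Borodin and Karavasilis [4] obtain ratio $2k$ when there are $k$ distinct lengths. Lipton and Tomkins [11] prove an $\Omega(\log\Delta)$ bound in a different setting, where cancellation is forbidden.

Dürr et al. [7] consider integer jobs of length at most $k$ with deadlines, and show that the deterministic ratio is $\Theta(k/\log k)$. Their algorithm ranks a job by its weight discounted exponentially in its remaining length, at a fixed rate. Our rule can be read as such a discount, at a rate that varies with the load.

Awerbuch et al. [2] introduced prices exponential in the load for online routing without cancellations. Our measure of congestion is theirs, and our potential function is modeled on their analysis. The difference is that our algorithm compares congestion with the *logarithm* of a weight.

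The improvement-factor rule of Constantin et al. [6] builds on a matching algorithm of McGregor [12]. Babaioff et al. [3] study closely related cancellation problems. Ashwinkumar and Kleinberg [1] treat the randomized version, using a fractional relaxation, as we also do.

## 3. Model and Algorithm

### 3.1 Model Basics

An instance is a finite sequence of intervals $[r_i,s_i)$ with weights $w_i>0$, presented in nondecreasing order of $r_i$. Times are real numbers. All lengths lie in $[1,\Delta]$, and $\Delta$ is known.

The algorithm holds at most one interval at a time. It can accept an interval only on arrival, and it can cancel at any time. It earns $w_i$ if it holds interval $i$ until its end. Let OPT be the largest total weight of pairwise disjoint intervals. An algorithm is *$c$-competitive* if its expected earnings are at least $\mathrm{OPT}/c$ on every instance fixed in advance.

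A *fractional algorithm of capacity $C$* holds an amount $m_i\ge0$ of each interval. It chooses $m_i$ on arrival and may only decrease it afterwards. The amounts held never sum to more than $C$. Its *value* is $\sum_i w_im_i$, where each $m_i$ is taken at the end of interval $i$.

**Lemma 1.** *A fractional algorithm of capacity $C$ and value $V$ yields a randomized algorithm with expected earnings $V/C$.*

*Proof.* Maintain disjoint subsets of $[0,C]$, one of measure $m_i$ for each interval held. Shrink a set when its amount decreases, free it when its interval ends, and give each newcomer a free set. Draw one uniform point of $[0,C]$ at the start, and always hold the interval whose set contains it. ∎

### 3.2 Our Algorithm

Set
$$D=\max\{2,\sqrt{\ln\Delta}\},\qquad K=\lceil De^D\rceil+1,\qquad T=\lceil 2K\Delta\rceil .$$
Note that $T\ge32$. Rescale time so that all lengths lie in $[K,K\Delta]$. We assume that weights are distinct. The algorithm can ensure this by multiplying each weight by a factor in $(1-1/D,1]$, which costs a factor $1+O(1/D)$ in the ratio.

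The multiples of $T$ cut time into *blocks*. An interval is *crossing* if it has a multiple of $T$ in its interior. Otherwise it belongs to one block. Our fractional algorithm is the sum of three parts.

1. For each multiple of $T$, hold 3 units of the heaviest interval crossing it seen so far. Intervals crossing different multiples are disjoint, so this needs capacity 3.
2. In each block, hold 9 units of the heaviest interval of that block seen so far.
3. In each block, run the *main part*, described next.

Shift time so that the block is $[0,T]$. The main part treats interval $i$ as arriving at $a_i=\lfloor r_i\rfloor$, in the original order, and as completing at $d_i=\lceil s_i\rceil$. This is legitimate, since the rounded interval contains the true one and each decision is still made at the true arrival. At an integer time, completions precede arrivals. An interval is *live* if it has arrived and has not completed.

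Fix the current time $t$, and let $x\ge0$ be a vector indexed by the live intervals. For $\tau,s\ge t$, its *load* and *congestion* are
$$L_x(\tau)=\sum_{i:\,d_i>\tau}x_i,\qquad z_x(s)=\frac1T\int_t^s e^{L_x(\tau)}\,d\tau .$$

**Definition 1.** Given *scores* $b_i\in\mathbb R$ and *supplies* $u_i\in[0,\infty]$, a finite vector $0\le x\le u$ is *balanced* if, for every live $i$,
$$x_i>0\ \Rightarrow\ b_i\ge z_x(d_i),\qquad\qquad x_i<u_i\ \Rightarrow\ b_i\le z_x(d_i).$$
It is *balanced at level $N$* if this holds for the scores $b_i=\ln(w_i/N)$. In that case we call $Ne^{z_x(s)}$ the *price* of the end time $s$.

These are the optimality conditions for maximizing the concave function $\sum_i b_ix_i-z_x(T)$ over $0\le x\le u$. A maximizer exists, because $z_x(T)$ grows exponentially in each coordinate.

> **Algorithm 1: the main part.** When interval $j$ arrives:
>
> 1. Let $u_j=\infty$. For every other live interval, let $u_i$ be the amount currently held.
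> 2. Let $f_t$ be the largest weight seen so far in the block, divided by $T^2$.
> 3. Hold the vector $m$ that is balanced at level $f_t$ for the supplies $u$.

Suppose that some of $j$ is accepted and some of $i$ is cancelled. Then Definition 1 gives
$$w_j\ \ge\ w_i\cdot e^{\,z_m(d_j)-z_m(d_i)} .$$
This resembles the improvement-factor rule of [6], with congestion determining the factor.

## 4. Price Properties

For the analysis, fix a block and let $M$ be its largest weight. Put
$$f=M/T^2,\qquad \Theta=e^2M .$$
The algorithm does not know these quantities, but $f_t\le f$ at all times. The next proposition collects what we need about a single arrival.

**Proposition 1.** *Consider an arrival with supplies $u$ and new holding $m$.*

*(a) The total amount in $m$ is at most $\ln(2T\ln T)$.*

*(b) If $x$ is balanced at a level $N\ge f$ for the supplies $u$, then $x\le m$. Hence $x$ is also balanced at level $N$ for the supplies $m$.*

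*(c) If $y$ is balanced for the scores $(w_i-f)/\Theta$ and the supplies $u$, then $y\le m$.*

*(d) Let $x$ and $x'$ be balanced at the same level, with the old holding as the supplies for $x$ and $u$ as the supplies for $x'$. Then $z_{x'}\ge z_x$ everywhere.*

Parts (b)–(d) follow from one comparison lemma, whose proof is in the Appendix.

**Lemma 2.** *Let $x$ be balanced for $(b,u)$ and $x'$ for $(b',u')$, where $u\le u'$. Suppose $b_i=\Psi(b'_i)$ for all $i$. Here $\Psi$ is a concave function on an open interval containing $[0,\infty)$ and the $b'_i$, all its slopes are at least 1, and $\Psi(0)\ge0$. Then:*

1. *$z_x(s)\le\Psi(z_{x'}(s))$ for all $s\ge t$.*
2. *If $u=u'$ and the $b'_i$ are distinct, then $x'\le x$.*

*Proof of Proposition 1.* (a) Arrival times and end times are integers, so the load is constant on $[t,t+1)$. If $m_i>0$, then
$$e^{L_m(t)}/T\le z_m(d_i)\le\ln(w_i/f_t)\le2\ln T .$$

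(b) Apply Lemma 2(2) to the pair $(m,x)$ with $\Psi(v)=v+\ln(N/f_t)$. The second claim holds because $x\le m\le u$.

(c) Apply Lemma 2(2) to $(m,y)$. Take $\Psi(v)=\ln\big((f+\Theta v)/f_t\big)$ while $f+\Theta v\le\Theta$, and continue it with slope 1. This function is concave, its slopes are at least 1, and $\Psi(0)\ge0$. Since $w_i\le\Theta$, it maps $(w_i-f)/\Theta$ to $\ln(w_i/f_t)$.

(d) Apply Lemma 2(1) with $\Psi$ the identity. ∎

## 5. Efficiency of the Algorithm

**Theorem 1.** *The algorithm of Section 3.2, rounded by Lemma 1, has competitive ratio $\frac1e\ln\Delta+O(\sqrt{\ln\Delta})$.*

The capacity is about $\ln\Delta$ by Proposition 1(a). We therefore need to show that the fractional value is about $e\cdot\mathrm{OPT}$. We define a potential that never decreases, and show that it rises by about $ew_j$ during the lifetime of *every* interval $j$, whether or not $j$ is held.

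Let $G$ be the value that the main part has completed so far in the block, and let $m$ be its holding. Define
$$P=G+\max_{0\le y\le m}\Big\{\sum_i (w_i-f)\,y_i-\Theta\, z_y(T)\Big\}.$$
The maximizers are the vectors balanced for the scores $(w_i-f)/\Theta$ and the supplies $m$. The potential starts at $-\Theta$, and at time $T$ it equals $G$.

**Lemma 3.** *The potential never decreases. Moreover, let $y$ be a maximizer at time $t$, after any arrivals at $t$, and let $t<t'\le\lfloor t\rfloor+1$. Then the passage of time from $t$ to $t'$ raises $P$ by at least $\Theta z_y(t')$.*

*Proof.* At an arrival, maximizing over $0\le y\le u$ gives at least the old maximum. By Proposition 1(c), the maximizer is contained in the new holding.

For the passage of time, reuse $y$ at time $t'$. The cost $\Theta z_y(t')$ of the elapsed period disappears. An interval that completes at $t'$ adds $w_im_i\ge(w_i-f)y_i$ to $G$. ∎

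The next lemma is where the constant $e$ enters.

**Lemma 4.** *In the setting of Lemma 3, let $x$ be balanced for the supplies $m$ at a level $N\in[f,eM]$. Then $\Theta z_y(t')\ge e(N-f)\,z_x(t')$.*

*Proof.* Let $\rho=e^{L_y(t)-L_x(t)}$. Both loads are constant on $[t,t')$, so $z_y(t')=\rho z_x(t')$. It remains to show that $\Theta\rho\ge e(N-f)$.

If $x\le y$, then $\rho\ge1$, and the claim follows from $\Theta\ge eN$.

Otherwise, among the intervals with $x_i>y_i$, choose one with the earliest end. Every interval $k$ that ends earlier has $x_k\le y_k$. So $L_y(\tau)-L_x(\tau)\le\ln\rho$ for $t\le\tau<d_i$. Writing $z=z_x(d_i)>0$, we get $z_y(d_i)\le\rho z$.

Since $y_i<m_i$, we have $w_i-f\le\Theta z_y(d_i)$. Since $x_i>0$, we have $w_i\ge Ne^z$. Therefore
$$\Theta\rho z\ \ge\ w_i-f\ \ge\ Ne^z-f\ \ge\ (N-f)e^z\ \ge\ (N-f)\,ez . \qquad ∎$$

Now fix an interval $j$ of the block. We follow a level $N(t)$ and a vector $x$ from the arrival of $j$ until time $d_j$. Both exist only in the analysis.

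- When $j$ arrives, set $N=f$. Let $x$ be balanced at this level for the supplies $u$ of that arrival.
- At each later arrival, keep $N$. Replace $x$ by the vector balanced at level $N$ for the supplies $u$ of that arrival.
- As time passes, keep $x$, deleting intervals as they complete. Let $N$ grow according to $(\ln N)'=e^{L_x(t)}/T$.

**Lemma 5.** *Throughout this process, $x$ is balanced at level $N(t)$ for the current holding. In addition:*

*(a) $w_j\le N(d_j)\le eM$.*

*(b) The total amount in $x$ decreases only when intervals of $x$ complete. An interval of $x$ that completes at time $t$ has weight at least $N(t)$.*

*(c) For each integer $k\in[a_j,d_j]$, the passage of time from $k$ to $d_j$ raises $P$ by at least*
$$e\big(N(d_j)-N(k)\big)-ef(1+2\ln T).$$

*Proof.* As time passes, $\ln N$ gains exactly what $z_x(s)$ loses. So the price of every future end time is unchanged, and $x$ stays balanced. At arrivals, balance follows from Proposition 1(b).

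(a) When $j$ arrives, $x_j<u_j=\infty$, so the price of $d_j$ is at least $w_j$. By Proposition 1(d), later arrivals do not lower this price. At time $d_j$ it equals $N(d_j)$.

Whenever $N>M$, balance forces $x=0$, and so $(\ln N)'=1/T$. The block has length $T$, so $N\le eM$.

(b) At an arrival, Proposition 1(d) at $s=t+1$ shows that $L_x(t)$ does not decrease. An interval with $x_i>0$ has weight at least the price of $d_i$, which is $N(d_i)$ when it completes.

(c) Subdivide each unit of time, apply Lemmas 3 and 4 to each piece, and let the mesh tend to zero. The increase in $P$ is at least
$$e\int_k^{d_j}(N-f)\,d\ln N=e\big(N(d_j)-N(k)\big)-ef\ln\frac{N(d_j)}{N(k)} .$$
Finally, $N(d_j)/N(k)\le eM/f=eT^2$. ∎

*Proof of Theorem 1.* Fix an optimal solution. Let $J$ be the set of its intervals that belong to our block. Rounding can make consecutive intervals of $J$ overlap, but the windows $[a_j+1,d_j)$ for $j\in J$ are disjoint. Each has length at least $K-1$.

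For $j\in J$, use the process above and write $N_1=N(a_j+1)$ and $N_2=N(d_j)$. Let $G_j$ be the value that the main part completes at times in $[a_j+1,d_j)$. We claim that
$$N_1\le ef+\frac{N_2+G_j}{D}. \tag{1}$$

Suppose $N_1>ef$. Then $\ln N$ grew by more than 1 during the first unit of time, so the total amount in $x$ during that unit exceeded $\ln T$. There are two cases.

- At least $D$ units of $x$ complete at times in $[a_j+1,d_j)$. By Lemma 5(b), they have weight at least $N_1$. So $G_j\ge DN_1$.
- Fewer than $D$ units complete. By Lemma 5(b), the total amount in $x$ stays above $\ln T-D$ throughout the window. So $\ln(N_2/N_1)\ge(K-1)e^{-D}\ge D$, and hence $N_2\ge DN_1$.

This proves (1). Together with $N_2\ge w_j$, it gives
$$N_2-N_1\ge\Big(1-\frac1D\Big)w_j-\frac{G_j}D-ef .$$

From now on, $G$ denotes the final value of the main part in the block. The total increase of $P$ is $G+\Theta$. Sum Lemma 5(c) over the disjoint windows, using $|J|\le T$ and $\sum_jG_j\le G$:
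$$G+\Theta\ \ge\ e\Big(1-\frac1D\Big)\sum_{j\in J}w_j-\frac eD\,G-eTf\,(e+1+2\ln T).$$
For $T\ge32$ we have $\Theta+eTf(e+1+2\ln T)\le9M$. Hence
$$\Big(1+\frac eD\Big)G+9M\ \ge\ e\Big(1-\frac1D\Big)\sum_{j\in J}w_j .$$

Part 2 of the algorithm earns at least $9M$ in the block. The optimal solution has at most one interval crossing each multiple of $T$, and part 1 earns at least three times its weight. So the fractional algorithm has value at least
$$e\cdot\frac{1-1/D}{1+e/D}\cdot\mathrm{OPT}.$$
By Proposition 1(a), its capacity is $\ln(2T\ln T)+12=\ln\Delta+O(D)$. Lemma 1 gives the ratio
$$\tfrac1e\big(\ln\Delta+O(D)\big)\big(1+O(1/D)\big)=\tfrac1e\ln\Delta+O(\sqrt{\ln\Delta}). \qquad ∎$$

## 6. Efficiency of Any Algorithm

We now show that the constant $1/e$ cannot be improved.

**Theorem 2.** *Every randomized algorithm has competitive ratio at least $\frac1e(\ln\Delta-3)$. This holds even if all weights lie within a factor $\Delta$ of each other.*

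We construct a random instance. In each round, intervals of many lengths are offered, and time then jumps forward by a random amount. The offers are revised so that no held interval makes faster expected progress than a fixed rate. The optimum, which knows the jumps, does much better.

Let $\delta=1/\Delta$, and scale time so that lengths must lie in $[\delta,1]$. For $\xi>0$, define
$$g_\xi(x)=\begin{cases}0,&x\le\xi,\\ e\xi\ln(x/\xi),&\xi\le x\le e\xi,\\ x,&x\ge e\xi.\end{cases}$$
This function is continuous, and $g_\xi(x)\le x$ because $e^v\ge ev$. On $(\xi,\infty)$ it is continuously differentiable, with derivative at least 1.

Let $\xi_1,\xi_2,\dots$ be independent, with $\Pr[\xi_n>z]=\delta/(ez)$ for $z\ge\delta/e$. For $s\in[0,1]$, set
$$W_0(s)=s,\qquad W_n(s)=g_{\xi_n}(W_{n-1}(s)),\qquad t_n=\max\{s:W_n(s)=0\}.$$
Then $W_n'\ge1$ on $(t_n,1]$. Let $R$ be the first $n$ with $W_n(1)<\delta$. Each $\xi_n$ exceeds 1 with probability $\delta/e$, so $\mathbb E R<\infty$.

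Fix a small $\varepsilon>0$. In round $n=0,\dots,R-1$, at time $t_n$, release the interval $[t_n,s)$ with weight $W_n(s)$ for each $s\in[t_n+\delta,1]$ such that $s=t_n+\delta$ or $W_n(s)$ is a multiple of $\varepsilon$. The instance is almost surely finite. All its lengths and weights lie in $[\delta,1]$.

For $x\ge\delta$, one draw of $\xi$ has three possible outcomes:

- With probability $\delta/(ex)$, we have $\xi\ge x$ and $g_\xi(x)=0$.
- We have $\xi=xe^{-v}$ for some $v\in(0,1)$, with density $\delta e^{v}/(ex)$ in $v$. Then $g_\xi(x)=xve^{1-v}$ and $g_\xi'(x)=e^{1-v}$.
- With probability $1-\delta/x$, we have $\xi\le x/e$. Then $g_\xi(x)=x$ and $g'_\xi(x)=1$.

**Lemma 6.** *We have $\mathbb ER\le2/\delta$, and every algorithm earns at most 1 in expectation.*

*Proof.* For $x\ge\delta$,
$$\mathbb E[x-g_\xi(x)]=\frac\delta e\Big(1+\int_0^1(e^v-ev)\,dv\Big)=\frac\delta2 .$$
For $x<\delta$, the same nonnegative integrand is taken over a smaller range of $\xi$, so the expectation is at most $\delta/2$. Applying the equality to $W_n(1)$ in rounds $n<R$ gives
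$$\frac\delta2\,\mathbb ER+\mathbb EW_R(1)=1 . \tag{2}$$
In particular, $\mathbb ER\le2/\delta$.

Fix the algorithm's random bits. Suppose that, after the arrivals of round $n$, it holds an interval ending at $s$. Credit it with $W_n(s)-W_{n+1}(s)\ge0$. Its choice does not depend on $\xi_{n+1}$, so the expected credit is at most $\delta/2$ per round.

An interval that ends at $s$ and is completed is held in every round from its release until $t_n\ge s$, or until the rounds stop. Its credits telescope to its weight, up to a remainder $W_R(s)\le W_R(1)$. Only the last completed interval can have a nonzero remainder. So the expected earnings are at most the left side of (2). ∎

**Lemma 7.** $\ \mathbb E[\mathrm{OPT}]\ge\frac1e(\ln\Delta-3)-2\varepsilon/\delta$.

*Proof.* For $s>t_n$, let $\ell_n(s)=W_n(s)/W_n'(s)$. Call $s$ *active* in round $n$ if $s>t_n$ and $\ell_n(s)\ge\delta$. An active point has $W_n(s)\ge\delta$, so no point is active in round $R$. Define
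$$Z_n(s)=W_n'(s)\ln\big(\ell_n(s)/\delta\big)$$
for active $s$, and $Z_n(s)=0$ otherwise. These variables are bounded, since active points have $W_n'(s)\le1/\delta$ and $\ell_n(s)\le1$.

Let $s$ be active, and write $x=W_n(s)$ and $\lambda=\ln(\ell_n(s)/\delta)$. In the second of the three outcomes, $W_n'(s)$ is multiplied by $e^{1-v}$ and $\ell_n(s)$ by $v$. Conditionally on the past, therefore,
$$\mathbb E Z_{n+1}(s)\ \ge\ W_n'(s)\Big[\Big(1-\frac\delta x\Big)\lambda+\frac\delta x\int_0^1(\lambda+\ln v)\,dv\Big]=Z_n(s)-\frac{\delta}{\ell_n(s)} .$$
For inactive $s$, we have $Z_{n+1}(s)\ge0=Z_n(s)$.

Now $Z_R(s)=0$, and $Z_0(s)=\ln(s/\delta)$ for $s\ge\delta$. Let $A_n$ be the set of active points in round $n$. Summing over rounds and integrating over $s$ gives
$$\mathbb E\sum_{n<R}\delta\int_{A_n}\frac{ds}{\ell_n(s)}\ \ge\ \int_\delta^1\ln(s/\delta)\,ds\ \ge\ \ln\Delta-1 . \tag{3}$$

Consider the following offline solution. In each round with $t_{n+1}\ge t_n+\delta$, it takes the longest interval of that round that ends by $t_{n+1}$. These intervals are disjoint, and the one from round $n$ has weight at least $W_n(t_{n+1})-\varepsilon$.

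For $s>t_n$, we have $s\le t_{n+1}$ exactly when $\xi_{n+1}\ge W_n(s)$. So in every round, this solution earns at least
$$\int_{A_n\cap[t_n+\delta,1]}W_n'(s)\,\mathbf 1[\xi_{n+1}\ge W_n(s)]\,ds-\varepsilon .$$
The conditional expectation of this quantity is
$$\frac\delta e\int_{A_n\cap[t_n+\delta,1]}\frac{ds}{\ell_n(s)}-\varepsilon\ \ge\ \frac\delta e\Big(\int_{A_n}\frac{ds}{\ell_n(s)}-1\Big)-\varepsilon .$$
The inequality holds because the omitted part of $A_n$ has length at most $\delta$, and $1/\ell_n\le1/\delta$ on it. Summing over rounds, and using (3) and $\mathbb ER\le2/\delta$, proves the lemma. ∎

*Proof of Theorem 2.* If an algorithm is $c$-competitive, then $\mathbb E[\mathrm{OPT}]\le c$ by Lemma 6. Apply Lemma 7 and let $\varepsilon\to0$. ∎

An interval is a job whose deadline leaves no slack. Theorem 2 therefore also applies to weighted jobs with deadlines, whether interrupted jobs are resumed or restarted.

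## 7. Concluding Remarks

The best randomized ratio for weighted interval scheduling with cancellations is $(1/e+o(1))\ln\Delta$. It is attained by an improvement-factor rule in which congestion sets the factor.

Several questions remain. Our two bounds differ by an additive $O(\sqrt{\ln\Delta})$, most of which comes from rounding times to integers. Our algorithm needs to know the range of lengths, and we do not know whether the same constant is attainable without it. We also leave open whether $1/e$ remains the right constant for jobs with slack. Finally, it would be interesting to add the cancellation payments and strategic bidders of [6] to requests with different end times.

## Appendix

### A.1 Proof of Lemma 2

Let $H(s)=z_x(s)-\Psi(z_{x'}(s))$ for $s\ge t$. The map $s\mapsto v=z_{x'}(s)$ is a continuous increasing bijection from $[t,\infty)$ to $[0,\infty)$. We regard $H$ as a function of $v$. Its right derivative is
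$$e^{L_x(s)-L_{x'}(s)}-\Psi'(v), \tag{4}$$
where $\Psi'$ is the right derivative of $\Psi$. The term $-\Psi'(v)$ is nondecreasing. The difference $L_x-L_{x'}$ changes only at end times, and at an end time $d$ it jumps by $\sum_{i:\,d_i=d}(x'_i-x_i)$.

**Part 1.** We have $H(t)=-\Psi(0)\le0$. Suppose that $H$ is positive somewhere. Let $(s_0,s_1)$ be a maximal open interval on which it is positive, so that $H(s_0)=0$.

Every interval $i$ with $d_i\in(s_0,s_1)$ has $x_i\le x'_i$. Otherwise $x_i>0$ and $x'_i<u_i\le u'_i$, which give
$$z_x(d_i)\le b_i=\Psi(b'_i)\le\Psi(z_{x'}(d_i)),$$
contradicting $H(d_i)>0$.

Thus (4) is nondecreasing on $(s_0,s_1)$, and $H$ is convex in $v$ there. A convex function that starts at zero and becomes positive keeps a positive slope from then on. So $s_1=\infty$, and (4) is positive for all large $s$. But after the last end time both loads vanish, and (4) equals $1-\Psi'(v)\le0$. This contradiction shows that $H\le0$ everywhere.

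**Part 2.** Suppose $x'_i>x_i$. Then $x'_i>0$ and $x_i<u_i$. Together with Part 1, this gives
$$z_x(d_i)\ \ge\ b_i=\Psi(b'_i)\ \ge\ \Psi(z_{x'}(d_i))\ \ge\ z_x(d_i).$$
Equality holds throughout. Since $\Psi$ is strictly increasing, we get $b_i=z_x(d_i)$, $b'_i=z_{x'}(d_i)$ and $H(d_i)=0$.

Let $k\ne i$ be another interval with $d_k=d_i$. If $b'_k>b'_i$, then also $b_k>b_i$, and balance forces $x_k=x'_k=u_k$. If $b'_k<b'_i$, then also $b_k<b_i$, and balance forces $x_k=x'_k=0$.

So $L_x-L_{x'}$ jumps up at $d_i$ by exactly $x'_i-x_i>0$. By (4), the right derivative of $H$ at $d_i$ is strictly larger than its left derivative. But $d_i>t$ is a maximum of $H$, so the left derivative is at least 0 and the right derivative is at most 0. This is a contradiction, and hence $x'\le x$. ∎
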